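\documentclass[preprint,11pt]{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{The Number of Peaks of Frequency Responses, Resolvent Norms and Support Functions of Numerical Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of local maxima of the functions of one variable whose global maxima give the $H_\infty$ norm, the numerical radius and the distance to instability. For data of order $n$, these functions cross a given level at most $2n$ times. We show that they may nevertheless have far more than $n$ peaks, and we determine the maximal number up to a factor of two. For a system of order $n$ with $m$ inputs, it lies between $(m+1)(n-1)+1$ and $m(2n-1)$. For the support function of the numerical range of an $n\times n$ matrix, and for the norm of its resolvent on the imaginary axis, it lies between $\lfloor n^2/4\rfloor+1$ and $\lceil n^2/2\rceil$. The lower bounds come from characteristic polynomials with graded coefficients, for which the sign and the order of magnitude of the largest root can be prescribed along the axis.
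\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Motivation}

Several basic quantities of matrix analysis and robust control are obtained by maximizing an extreme eigenvalue over one real parameter. The $H_\infty$ norm of a stable system is the supremum of the norm of its frequency response. The numerical radius of a matrix is the maximum of the support function of its numerical range. The distance from a stable matrix to instability is the inverse of the maximal norm of its resolvent on the imaginary axis \cite{VanLoan}.

These functions are not concave, and the standard algorithms rely on level sets. Byers \cite{Byers} observed that the points at which the resolvent norm crosses a given level can be read from the eigenvalues of a Hamiltonian matrix of size $2n$. This was carried over to the $H_\infty$ norm \cite{BB,BS} and to the numerical radius \cite{HW,MO}. More recent methods \cite{BM,Mitchell} climb to a local maximum, and then use a level set to certify it or to restart from a higher point. The number of restarts is bounded by the number of local maxima, and one is led to ask how large this number can be.

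Level sets answer only part of the question. Unless some eigenvalue is constant, at most $n$ peaks have the same height. This does not bound the total number of peaks, because their heights may differ. A diagonal matrix gives at most $n$ peaks, and we know of no earlier example with a superlinear number. The closest work that we know is that of Burke, Lewis and Overton \cite{BLO}. It concerns the distance to uncontrollability, a problem in two real variables, and bounds the number of connected components of a level set. Here we determine the order of growth of the total number of peaks in the three one-variable problems.

\subsection{Main results}

Let $\mathcal P(n,m)$ be the maximal number of peaks of the frequency response of a stable system of order $n$ with $m$ inputs. Let $\mathcal N(n)$ and $\mathcal R(n)$ be the maximal numbers of peaks of the support function and of the resolvent norm of an $n\times n$ matrix. The precise definitions are in Section~\ref{sec:def}. We prove that
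\begin{align*}
(m+1)(n-1)+1&\leqslant \mathcal P(n,m)\leqslant m(2n-1) &&(n,m\geqslant1),\\
\lfloor n^2/4\rfloor+1&\leqslant \mathcal N(n)\leqslant \lfloor n^2/2\rfloor &&(n\geqslant2),\\
\lfloor n^2/4\rfloor+1&\leqslant \mathcal R(n)\leqslant \lceil n^2/2\rceil &&(n\geqslant2),
\end{align*}
see Theorems~\ref{th:freq}, \ref{th:num}, \ref{th:res} and~\ref{th:upper}. In particular, a $4\times4$ matrix can have five peaks, and the number of peaks of a system of order two is not bounded independently of the number of inputs. The bounds coincide for $\mathcal P(n,1)=2n-1$ and for $\mathcal N(2)=\mathcal R(2)=2$. In general they differ by a factor of at most two, and we do not determine the exact values or the leading constants.

The lower bounds are the main contribution. We first construct a characteristic polynomial, and only afterwards a matrix. The coefficients of the polynomial have different orders of magnitude in a small parameter $\eps$, as in Viro's method \cite{Viro}, which Speyer applied to hyperbolic curves \cite{Speyer}. The signs and orders of magnitude of the roots are then given by the signed Newton polygon, see \cite{Gunn,AGT}. We prove the uniform version of this rule that we need. We arrange that every coefficient changes sign only where it governs the largest root, so that each coefficient produces its own group of peaks, at its own scale. The upper bounds follow from B\'ezout's theorem.

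\bigskip
Section~\ref{sec:def} defines the three functions, and Section~\ref{sec:prelim} collects the realization results that turn polynomials into matrices. Graded polynomials are studied in Section~\ref{sec:graded}. We prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:apps} treats strictly proper systems and real data.

\section{Definitions and elementary properties}\label{sec:def}

We write $\|\cdot\|$ for the spectral norm, and we regard $\Rh=\R\cup\{\infty\}$ as a circle. A square matrix is \emph{stable} if its eigenvalues have negative real parts.

\begin{definition}[Peak]
A \emph{peak} of a real function on a line or a circle is a point of strict local maximum.
\end{definition}

\begin{definition}[The three functions]\leavevmode
\begin{enumerate}
\item A \emph{stable system of order $n$ with $m$ inputs} is a function $G(s)=D+C(sI-A)^{-1}B$, where $A\in\C^{n\times n}$ is stable and $B\in\C^{n\times m}$. The number of outputs, that is, of rows of $C$ and $D$, is arbitrary. We set
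\[ g_G(x)=\|G(\ii x)\|,\qquad x\in\R. \]
\item For $A\in\C^{n\times n}$, the support function of the numerical range is
\[ h_A(\theta)=\lambda_{\max}\big(\tfrac12(e^{-\ii\theta}A+e^{\ii\theta}A^*)\big),\qquad \theta\in\R/2\pi\mathbb Z. \]
\item For a stable $A\in\C^{n\times n}$, we set
\[ r_A(x)=\|(\ii xI-A)^{-1}\|,\qquad x\in\R. \]
\end{enumerate}
We denote by $\mathcal P(n,m)$, $\mathcal N(n)$ and $\mathcal R(n)$ the suprema of the numbers of peaks of $g_G$, $h_A$ and $r_A$, respectively.
\end{definition}

The next two lemmas will allow us to count peaks by counting solutions of generic algebraic equations.

\begin{lemma}\label{lem:persist}
Let $\varphi$ be a continuous function on a circle, with at least $K\geqslant1$ peaks. Every continuous function $\psi$ that is uniformly close enough to $\varphi$ has at least $2K$ points of local extremum. On $\R$, the same holds with $2K-1$ in place of $2K$, and closeness is needed only on a compact interval.
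\end{lemma}
\begin{proof}
Choose disjoint closed intervals $J_1,\dots,J_K$ around the peaks, such that $\varphi$ is smaller at the ends of each interval than at its peak. The same inequalities hold for $\psi$. Hence $\psi$ attains its maximum over $J_l$ at an interior point $t_l$, and is smaller at both ends of $J_l$. On the interval between two consecutive points $t_l$, the minimum of $\psi$ is therefore attained in the interior. There are $K$ such intervals on a circle, and $K-1$ on a line.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $H(t)$ be a smooth family of Hermitian matrices, let $\lambda(t)$ be its largest or its smallest eigenvalue, and let $F(t,u)=a(t)\det(uI-H(t))$ with $a$ smooth. If $\lambda$ has a local extremum at $t_0$, then $F=\partial_tF=0$ at $(t_0,\lambda(t_0))$.
\end{lemma}
\begin{proof}
If $\lambda(t_0)$ is a simple eigenvalue, then $\lambda$ is differentiable at $t_0$ and $\lambda'(t_0)=0$. It suffices to differentiate $F(t,\lambda(t))=0$. If it is a multiple eigenvalue, then the adjugate of $\lambda(t_0)I-H(t_0)$ vanishes, and so do all first derivatives of the determinant.
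\end{proof}

\section{Preliminaries on polynomials and rational matrices}\label{sec:prelim}

\subsection{Two classical theorems}

\begin{theorem}[Helton and Vinnikov \cite{HV}]\label{th:HV}
Let $f\in\R[X,Y]$ have degree at most $n$ and satisfy $f(0,0)=1$. Assume that, for every $(X,Y)\in\R^2$, the polynomial $r\mapsto f(rX,rY)$ has only real zeros. Then there are real symmetric $n\times n$ matrices $A_1,A_2$ such that $f=\det(I-XA_1-YA_2)$.
\end{theorem}

This theorem was used by Helton and Spitkovsky \cite{HS} to describe the possible shapes of numerical ranges.

For a rational matrix function $Q$ with complex coefficients, we put $Q^\sharp(x)=Q(\bar x)^*$. We denote by $\mathbb H_-$ the closed lower half-plane together with $\infty$.

\begin{theorem}[Spectral factorization, see \cite{Youla,BGKR}]\label{th:fact}
Let $S$ be a square rational matrix function which has no pole on $\Rh$ and is Hermitian positive definite at every point of $\Rh$. Then $S=Q^\sharp Q$, where $Q$ is a square rational matrix function such that $Q$ and $Q^{-1}$ have no pole in $\mathbb H_-$.
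\end{theorem}

\subsection{Realization lemmas}

The following lemma produces a system with prescribed singular values. The idea of symmetrizing a companion matrix by a spectral factor of the Hermite matrix is taken from Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}. We apply it with rational coefficients and keep track of the ranks of the residues.

\begin{lemma}\label{lem:system}
Let $P_0,\dots,P_m$ be real polynomials of degree at most $2n$, where $P_0$ has $2n$ simple nonreal zeros. Assume that, for every $x\in\Rh$, the polynomial
\begin{equation}\label{eq:monic}
u^m+\sum_{j=1}^m \frac{P_j}{P_0}(x)\,u^{m-j}
\end{equation}
has $m$ distinct real roots $\rho_1(x),\dots,\rho_m(x)$. Then, for every large enough $c$, there is a stable system $G$ of order $n$, with $m$ inputs and $m$ outputs, such that the eigenvalues of $G(\ii x)^*G(\ii x)$ are the numbers $c+\rho_l(x)$, for all $x\in\R$.
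\end{lemma}
\begin{proof}
Let $T(x)$ be the matrix of the multiplication by $u$ modulo \eqref{eq:monic}, in the basis $1,u,\dots,u^{m-1}$. Only its last column depends on $x$. Thus $T$ is finite at $\infty$, its poles are simple and lie among the zeros of $P_0$, and its residues have rank at most one.

Let $S(x)=\big(\sum_l\rho_l(x)^{a+b}\big)_{0\leqslant a,b<m}$. By Newton's identities, $S$ is a real rational matrix function with no pole on $\Rh$. It is positive definite on $\Rh$, because the roots are real and distinct. Moreover, $ST=\big(\sum_l\rho_l^{a+b+1}\big)_{a,b}$ is symmetric. Write $S=Q^\sharp Q$ as in Theorem~\ref{th:fact}, and put
\[ H=QTQ^{-1}=(Q^\sharp)^{-1}(ST)Q^{-1}. \]
Then $H^\sharp=H$, and $H(x)$ has the eigenvalues $\rho_l(x)$. In $\mathbb H_-$, both $Q$ and $Q^{-1}$ are holomorphic. Hence $H$ has at most $n$ poles there, none of them on $\Rh$, and they are simple with residues of rank at most one. Since $H^\sharp=H$, the same holds in the upper half-plane.

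For large $c$, the function $H+cI$ is positive definite on $\Rh$. Write $H+cI=\Gamma^\sharp\Gamma$ as in Theorem~\ref{th:fact}. The factor $\Gamma$ has no pole in $\mathbb H_-$. In the upper half-plane we have $\Gamma=(\Gamma^\sharp)^{-1}(H+cI)$, and $(\Gamma^\sharp)^{-1}$ is holomorphic. It follows that
\[ \Gamma(x)=D+\sum_{l=1}^n\frac{R_l}{x-z_l},\qquad \im z_l>0,\quad \operatorname{rank}R_l\leqslant1. \]
Then $G(s)=\Gamma(-\ii s)=D+\sum_l \ii R_l/(s-\ii z_l)$ has a realization with the stable matrix $A=\operatorname{diag}(\ii z_1,\dots,\ii z_n)$, and $G(\ii x)^*G(\ii x)=H(x)+cI$.
\end{proof}

The second lemma is well known. We include its short proof.

\begin{lemma}\label{lem:monic}
Let $M(x)=x^2I+xM_1+M_0$ be an $n\times n$ matrix polynomial which is Hermitian positive definite for all $x\in\R$. Then $M(x)=(\ii xI-A)^*(\ii xI-A)$ on $\R$, for some stable matrix $A$.
\end{lemma}
\begin{proof}
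Write $M(x)/(1+x^2)=Q^\sharp Q$ as in Theorem~\ref{th:fact}, and let $L=(x-\ii)Q$. Then $M=L^\sharp L$. At every finite point of $\mathbb H_-$, the function $L$ is holomorphic and invertible. In the upper half-plane, $L=(L^\sharp)^{-1}M$ is holomorphic too. So $L$ is a polynomial of degree one, and its leading coefficient $U=Q(\infty)$ is unitary. We get $U^*L=xI-Z$, where the eigenvalues of $Z$ have positive imaginary parts. Take $A=\ii Z$.
\end{proof}

\section{Graded polynomials and their largest roots}\label{sec:graded}

\subsection{Sign and order of magnitude of the largest root}

\begin{definition}[Nested sequence and index]
A sequence $(p_0,\dots,p_k)$ of real functions is \emph{nested} if $p_0>0$ and if
\[ p_j(t)\leqslant0\ \Longrightarrow\ p_{j+1}(t)<0\qquad\text{for all $t$ and all $j<k$.} \]
At a point $t$ where none of the $p_j$ vanishes, the \emph{index} $\iota(t)$ is the least $j$ such that $p_j(t)<0$. If there is no such $j$, we put $\iota(t)=k+1$.
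\end{definition}

Let $\mathcal K$ be a compact metric space, let $k\geqslant1$, and let $c_0,\dots,c_k$ be continuous real functions on $\mathcal K\times[-1,1]$, with $c_0>0$. We assume that the functions $p_j=c_j(\cdot,0)$ form a nested sequence. For $\eps>0$, we set
\begin{equation}\label{eq:graded}
f_\eps(t,u)=\sum_{j=0}^k\eps^{j(j+1)}c_j(t,u)\,u^{k-j}.
\end{equation}

\begin{proposition}\label{prop:roots}
The following properties hold.
\begin{enumerate}
\item[(a)] For all small $\eps$ and all $t\in\mathcal K$, the function $f_\eps(t,\cdot)$ is positive on $[\eps,1]$ and has at least $k$ distinct zeros in $(-\eps,\eps)$. We denote its largest zero by $u_\eps(t)$.
\item[(b)] If $\iota(t_0)=j\leqslant k$, then $\eps^{-2j}u_\eps(t)\to-p_j(t_0)/p_{j-1}(t_0)>0$ as $(t,\eps)\to(t_0,0)$.
\item[(c)] If $\iota(t_0)=k+1$, then $u_\eps(t)<0$ for all $(t,\eps)$ close enough to $(t_0,0)$.
\end{enumerate}
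\end{proposition}
\begin{proof}
Part (a) is a count of sign changes, given in \ref{app}.

For (b), substitute $u=\eps^{2j}v$ with $v>0$. Then $f_\eps(t,u)$ is the product of the positive number $\eps^{j(j-1)}u^{k-j+1}$ and of
\[ \Sigma=\sum_{l=0}^k\eps^{(l-j)(l-j+1)}c_l(t,u)\,v^{j-1-l}. \]
The exponent of $\eps$ is zero for $l=j-1$ and $l=j$, and is at least two otherwise. Let $v_0=-p_j(t_0)/p_{j-1}(t_0)$ and $0<\eta<v_0$. At $v=v_0-\eta$, the sum $\Sigma$ tends to $p_{j-1}(t_0)+p_j(t_0)/(v_0-\eta)<0$.

Now consider the range $v\geqslant v_0+\eta$, $u\leqslant\eps$. There $c_l(t,u)\to p_l(t_0)$ uniformly. The terms with $l<j-1$ are positive, and those with $l>j$ are $O(\eps^2)$ uniformly. The sum of the two remaining terms is at least $c_{j-1}+c_j/(v_0+\eta)$, which has a positive limit. So $f_\eps>0$ in this range. Together with (a), this shows that $|\eps^{-2j}u_\eps(t)-v_0|<\eta$ for $(t,\eps)$ close to $(t_0,0)$.

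For (c), all the $c_l(t,u)$ are positive when $t$ is close to $t_0$ and $0\leqslant u\leqslant\eps$. Hence $f_\eps(t,u)>0$ for these $u$, and we conclude by (a).
\end{proof}

\subsection{Nested polynomials with many dips}

By Proposition~\ref{prop:roots}, the largest root is large where the index is small. This suggests the following notion.

\begin{definition}[Dip]
A \emph{dip of level $j$}, where $1\leqslant j\leqslant k$, is a triple of real numbers $x^-<x^0<x^+$ such that $\iota(x^0)=j$ and $\iota(x^-)=\iota(x^+)=j+1$. Dips are \emph{disjoint} if their intervals $(x^-,x^+)$ are.
\end{definition}

At a dip of level $j$, Proposition~\ref{prop:roots} gives, for all small $\eps$,
\begin{equation}\label{eq:dip}
u_\eps(x^0)>\eps^{2j+1}>u_\eps(x^\pm).
\end{equation}

Given positive integers $d_1,\dots,d_k$, put $\tau=s_0=k+1$ and $s_j=s_{j-1}+2d_j-1$. We define monic polynomials of degree $2d_j$ by
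\begin{equation}\label{eq:Pj}
P_j(x)=(x-\tau+j)\prod_{\nu=s_{j-1}+1}^{s_j}(x-\nu),\qquad 1\leqslant j\leqslant k.
\end{equation}
The functions $p_j(x)=P_j(x)/(1+x^2)^{d_j}$ are continuous on $\Rh$, with $p_j(\infty)=1$.

\begin{lemma}\label{lem:dips}
Let $p_0$ be any positive function on $\Rh$. The sequence $(p_0,\dots,p_k)$ is nested, and its index equals $k+1$ on $(-\infty,0]\cup\{\infty\}$. It has
\[ 1+\sum_{j=1}^k(d_j-1) \]
disjoint dips, all in $(0,\infty)$. One of them, called the \emph{first dip}, is $(\tau-\frac32,\tau+\frac12,\tau+\frac32)$.
\end{lemma}
\begin{proof}
The zeros of $P_j$ are simple and lie in $[\tau-j,s_j]\subset(0,\infty)$, and $P_j$ is positive outside this interval. The two smallest zeros of $P_{j+1}$ are $\tau-j-1$ and $s_j+1$, and $P_{j+1}$ is negative between them. This proves the first two assertions.

Let $x=\nu+\frac12$, where $\nu$ is an integer with $s_{j-1}<\nu\leqslant s_j$. Then $P_l(x)>0$ for $1\leqslant l<j$, and $P_{j+1}(x)<0$ if $j<k$. The sign of $P_j(x)$ is $(-1)^{s_j-\nu}$. Since $s_j-s_{j-1}$ is odd, the index of $x$ is $j$ if $\nu-s_{j-1}$ is even, and $j+1$ if it is odd. The values $\nu-s_{j-1}=2,4,\dots,2d_j-2$ thus give $d_j-1$ dips $(\nu-\frac12,\nu+\frac12,\nu+\frac32)$ of level $j$.

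Finally, $\iota(\tau+\frac12)=1$ and $\iota(\tau\pm\frac32)=2$, which gives the first dip. The intervals of all these dips are disjoint.
\end{proof}

\begin{example}
For $k=2$ and $d_1=d_2=2$, we have
\[ P_1=(x-2)(x-4)(x-5)(x-6),\qquad P_2=(x-1)(x-7)(x-8)(x-9). \]
The index and the behavior of the largest root are as follows.
\[
\begin{array}{c|cccccccc}
x&1.5&3.5&4.5&5.5&6.5&7.5&8.5&9.5\\\hline
\iota(x)&2&1&2&1&2&3&2&3\\
u_\eps(x)&\asymp\eps^4&\asymp\eps^2&\asymp\eps^4&\asymp\eps^2&\asymp\eps^4&<0&\asymp\eps^4&<0
\end{array}
\]
There are two dips of level $1$ and one of level $2$.
\end{example}

\section{Matrices and systems with many peaks}\label{sec:lower}

\subsection{Frequency responses}

\begin{theorem}\label{th:freq}
For all $n,m\geqslant1$, there is a stable system $G$ of order $n$, with $m$ inputs and $m$ outputs, such that $g_G$ has at least $(m+1)(n-1)+1$ peaks.
\end{theorem}
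\begin{proof}
Take $k=m$ and $d_1=\dots=d_m=n$ in \eqref{eq:Pj}. The polynomial $P_1$ is negative on $(\tau-1,\tau+1)$. Choose points $b_0<a_1<b_1<\dots<a_n<b_n$ in this interval, and let
\[ P_0(x)=\prod_{l=1}^n\big((x-a_l)^2+\delta^2\big). \]
We fix $\delta>0$ so small that $-P_1/P_0$ is larger at each of the $a_l$ than at each of the $b_l$.

We apply Proposition~\ref{prop:roots} with $\mathcal K=\Rh$ and $c_j(x,u)=P_j(x)/(1+x^2)^n$ for $0\leqslant j\leqslant m$. For small $\eps$ and every $x\in\Rh$, the polynomial $f_\eps(x,\cdot)$ has degree $m$ and $m$ distinct real roots. In particular, its largest root $u_\eps$ is a real analytic function of $x$.

By Lemma~\ref{lem:dips}, there are $m(n-1)$ disjoint dips besides the first one. By \eqref{eq:dip}, each of them contains a local maximum of $u_\eps$. By Proposition~\ref{prop:roots}(b), we also have $u_\eps(a_l)>\max(u_\eps(b_{l-1}),u_\eps(b_l))$ for small $\eps$. This gives $n$ further local maxima, inside the first dip. Since $u_\eps$ is analytic and not constant, all these local maxima are peaks. Their number is $m(n-1)+n=(m+1)(n-1)+1$.

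Lemma~\ref{lem:system}, applied to the polynomials $\eps^{j(j+1)}P_j$, gives a system with $g_G^2=c+u_\eps$.
\end{proof}

\subsection{Numerical ranges}

\begin{theorem}\label{th:num}
For every $n\geqslant2$, there is a matrix $A\in\C^{n\times n}$ such that $h_A$ has at least $\lfloor n^2/4\rfloor+1$ peaks.
\end{theorem}

We construct a plane curve of degree at most $n$ whose ovals are all close to the unit circle. Write $n=2k+e$ with $e\in\{0,1\}$, and take $d_j=2j+e$ in \eqref{eq:Pj}. The number of dips in Lemma~\ref{lem:dips} is then
\begin{equation}\label{eq:count}
1+\sum_{j=1}^k(2j+e-1)=1+k^2+ke=\lfloor n^2/4\rfloor+1.
\end{equation}
We identify $\Rh$ with $\R/2\pi\mathbb Z$ through $x=\tan(\theta/2)$. Since
\[ x^l/(1+x^2)^d=\sin^l(\theta/2)\cos^{2d-l}(\theta/2), \]
the function $p_j$ is a trigonometric polynomial in $\theta$ of degree at most $d_j$. So there is $q_j\in\R[X,Y]$, of degree at most $d_j$, such that $q_j(\cos\theta,\sin\theta)=p_j$. Put $q_0=p_0=1$ and
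\[ \phi_\eps(X,Y)=\sum_{j=0}^k\eps^{j(j+1)}q_j(X,Y)\,(1-X^2-Y^2)^{k-j}. \]
This polynomial has degree at most $n$. In the coordinates $(X,Y)=\sqrt{1-u}\,(\cos\theta,\sin\theta)$, with $u\in[-1,1]$, it takes the form \eqref{eq:graded} with $c_0=1$. We denote by $u_\eps(\theta)$ the corresponding largest root.

\begin{lemma}\label{lem:pencil}
For every small $\eps$, there are real symmetric $n\times n$ matrices $A_1,A_2$ such that, for all $\theta$, the largest eigenvalue of $A_1\cos\theta+A_2\sin\theta$ is simple and equal to $(1-u_\eps(\theta))^{-1/2}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:roots}(a), we have $\phi_\eps(0,0)>0$, and every ray from the origin contains $k$ distinct zeros of $\phi_\eps$ with $|1-r^2|<\eps$, where $r$ is the distance to the origin. Thus $r\mapsto\phi_\eps(r\cos\theta,r\sin\theta)$ has $2k$ distinct real zeros. Its degree is at most $2k+1$, so all its zeros are real.

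As $\eps\to0$, this polynomial tends to $(1-r^2)^k$, uniformly in $\theta$. By Rouch\'e's theorem, it has exactly $2k$ zeros in $|r|<2$, counted with multiplicities. These zeros are therefore simple. The smallest positive one is $\sqrt{1-u_\eps(\theta)}$.

By Theorem~\ref{th:HV}, we can write $\phi_\eps/\phi_\eps(0,0)=\det(I-XA_1-YA_2)$. The nonzero eigenvalues of $A_1\cos\theta+A_2\sin\theta$ are the inverses of the zeros of the above polynomial in $r$, with the same multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:num}]
Let $A=A_1+\ii A_2$. By Lemma~\ref{lem:pencil}, the function $h_A=(1-u_\eps)^{-1/2}$ is real analytic. By \eqref{eq:dip}, it is not constant and has a local maximum in each dip. These local maxima are peaks, and \eqref{eq:count} gives their number.
\end{proof}

\subsection{Resolvent norms}

The same matrices $A_1,A_2$ serve for the resolvent, after a projective transformation which sends the unit circle to a parabola.

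\begin{theorem}\label{th:res}
For every $n\geqslant2$, there is a stable matrix $A\in\C^{n\times n}$ such that $r_A$ has at least $\lfloor n^2/4\rfloor+1$ peaks.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pencil}, the set $\Omega=\{(X,Y): I-XA_1-YA_2\succ0\}$ is given in polar coordinates by
\begin{equation}\label{eq:Omega}
1-r^2>u_\eps(\theta).
\end{equation}
The angle $\theta=\pi$ corresponds to $x=\infty$, where the index is $k+1$. So $u_\eps(\pi)<0$ and $(-1,0)\in\Omega$, that is, $E=I+A_1$ is positive definite. Define
\[ L(x,y)=(1+y)I-(1-y)A_1-2xA_2,\qquad M(x)=E^{-1/2}L(x,x^2)E^{-1/2}, \]
and let $\mu(x)=\lambda_{\min}(M(x))$. The coefficient of $y$ in $L$ is $E$. Hence $M$ is a monic quadratic polynomial, and $M(x)+tI$ is congruent to $L(x,x^2+t)$. For $t\geqslant0$ and $y=x^2+t$, it follows that
\begin{equation}\label{eq:test}
\mu(x)>-t\iff w(x,t):=\Big(\frac{1-y}{1+y},\frac{2x}{1+y}\Big)\in\Omega.
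\end{equation}
The point $w(x,t)$ satisfies $1-r^2=4t/(1+y)^2$. As $t\to0$, its polar angle tends to $2\arctan x$.

Consider a dip $(x^-,x^0,x^+)$ of level $j$, and take $t=\eps^{2j+1}$. At the three points $w(x^0,t)$ and $w(x^\pm,t)$, the number $1-r^2$ is of the exact order $\eps^{2j+1}$. By Proposition~\ref{prop:roots}, the value of $u_\eps$ at the polar angle of $w(x^0,t)$ is positive and of the exact order $\eps^{2j}$. Its values at the polar angles of $w(x^\pm,t)$ are negative or $O(\eps^{2j+2})$. By \eqref{eq:Omega} and \eqref{eq:test}, we obtain, for small $\eps$,
\[ \mu(x^0)\leqslant-\eps^{2j+1}<\mu(x^\pm). \]
So $\mu$ has a local minimum in each dip. These minima are strict. Indeed, $\det(M(x)-uI)$ is monic in $x$ for every $u$, so that $\mu$ takes each value only finitely often.

For large $c$, Lemma~\ref{lem:monic} applies to $M+cI$. It gives a stable matrix $A$ with $r_A=(\mu+c)^{-1/2}$, and we conclude by \eqref{eq:count}.
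\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{theorem}\label{th:upper}
We have $\mathcal P(n,m)\leqslant m(2n-1)$ for $n,m\geqslant1$. For $n\geqslant2$, we have $\mathcal N(n)\leqslant\lfloor n^2/2\rfloor$ and $\mathcal R(n)\leqslant\lceil n^2/2\rceil$.
\end{theorem}

The three functions depend continuously on the data, uniformly on their domains. By Lemma~\ref{lem:persist}, it suffices to bound the number of local extrema for a dense set of data. This is done in the next three lemmas. The last two are instances of the classical count of the normals to a plane curve, see \cite{DHOST}.

\begin{lemma}\label{lem:up1}
For a dense set of stable systems of order $n$, with $m$ inputs and a given number $p\geqslant m$ of outputs, the function $g_G$ has at most $2m(2n-1)$ local extrema on $\Rh$.
\end{lemma}
\begin{proof}
We may assume that $A$ has distinct eigenvalues, and that $D^*D$ has distinct positive eigenvalues $u_l$, with unit eigenvectors $v_l$. As $x\to\infty$, the eigenvalues of $G(\ii x)^*G(\ii x)$ are
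\[ u_l+\frac2x\im(v_l^*D^*CBv_l)+O(x^{-2}). \]
Since $Dv_l\neq0$, the $m$ imaginary parts are nonzero for generic $B$ and $C$. We may thus also assume that no number is an eigenvalue of $G(\ii x)^*G(\ii x)$ for all $x$.

For real $x$, a Schur complement computation gives
\begin{align*}
F(x,u)&:=|\det(\ii xI-A)|^2\det\big(uI-G(\ii x)^*G(\ii x)\big)\\
&\phantom{:}=\det\begin{pmatrix}\ii xI-A&0&-B\\-C^*C&-\ii xI-A^*&-C^*D\\-D^*C&-B^*&uI-D^*D\end{pmatrix}.
\end{align*}
So $F$ is a polynomial of degree $2n$ in $x$ and $m$ in $u$. Let $\Phi(x_0,x_1,u)=x_0^{2n}F(x_1/x_0,u)$. We apply Lemma~\ref{lem:crit}, in the chart $1/x$ near $\infty$, together with Euler's identity. Every local extremum of $g_G$ on $\Rh$ gives a distinct common zero of $\partial_{x_0}\Phi$ and $\partial_{x_1}\Phi$.

These two polynomials are coprime. A common factor depending only on $u$ would divide $\Phi$, and would give a constant eigenvalue. A common factor of positive degree in $(x_0,x_1)$ would make the discriminant of the binary form $\Phi(\cdot,\cdot,u)$ vanish for all $u$. This is impossible, because the coefficient of $u^m$ comes from $|\det(\ii xI-A)|^2$, which has $2n$ simple zeros.

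Both polynomials have bidegree at most $(2n-1,m)$. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, they have at most $2m(2n-1)$ common zeros.
\end{proof}

\begin{lemma}\label{lem:up2}
Let $n\geqslant2$. For a dense set of matrices $A\in\C^{n\times n}$, the function $h_A$ has at most $n^2$ local extrema.
\end{lemma}
\begin{proof}
Write $A=A_1+\ii A_2$ with $A_1,A_2$ Hermitian, and let
\[ p=\det(ZI-XA_1-YA_2),\qquad \tilde p=X\partial_Yp-Y\partial_Xp. \]
By Lemma~\ref{lem:crit}, each local extremum $\theta$ gives a common zero $(\cos\theta:\sin\theta:h_A(\theta))$ of these two forms of degree $n$. Two different angles give the same point only if they differ by $\pi$ and $A_1\cos\theta+A_2\sin\theta$ is scalar. This does not occur when $I,A_1,A_2$ are linearly independent, which holds generically.

If $A$ is diagonal with distinct nonzero eigenvalues $a_l+\ii b_l$, then $p$ is the product of the distinct forms $Z-a_lX-b_lY$. Such a form does not divide $a_lY-b_lX$, so it does not divide $\tilde p$. The resultant of $p$ and $\tilde p$ with respect to $Z$ is therefore nonzero for generic $A$. As $p$ is monic in $Z$, the two forms are then coprime, and B\'ezout's theorem applies.
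\end{proof}

\begin{lemma}\label{lem:up3}
For a dense set of stable matrices $A\in\C^{n\times n}$, the function $r_A$ has at most $n^2$ local extrema on $\R$.
\end{lemma}
\begin{proof}
The function $\mu=r_A^{-2}$ is the smallest eigenvalue of $x^2I+\ii x(A-A^*)+A^*A$. Let
\[ p(x,y)=\det\big(yI+\ii x(A-A^*)+A^*A\big),\qquad \tilde p=\partial_xp+2x\,\partial_yp. \]
Both polynomials have degree at most $n$. By Lemma~\ref{lem:crit}, applied to $p(x,x^2-u)$, each local extremum $x$ gives a common zero $(x,x^2-\mu(x))$.

If $A$ is diagonal and stable with distinct eigenvalues $\lambda_l$, then $p$ is the product of the distinct factors $y-2x\im\lambda_l+|\lambda_l|^2$. Such a factor does not divide $2x-2\im\lambda_l$, so it does not divide $\tilde p$. We conclude as in Lemma~\ref{lem:up2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Appending zero rows to $C$ and $D$ does not change $g_G$, so we may assume that there are at least $m$ outputs. Suppose that $g_G$, $h_A$ or $r_A$ has $K\geqslant1$ peaks. Lemma~\ref{lem:persist} and Lemmas~\ref{lem:up1}--\ref{lem:up3} give $2K\leqslant2m(2n-1)$, $2K\leqslant n^2$ and $2K-1\leqslant n^2$, respectively.
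\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Strictly proper systems}

Theorem~\ref{th:freq} shows that a system of order two can have $m+2$ peaks for every $m$. This requires a feedthrough term $D$.

\begin{corollary}
Let $n\geqslant2$. Among stable systems of order $n$ with $D=0$ and with any numbers of inputs and outputs, the maximal number of peaks of $g_G$ lies between $\lfloor n^2/4\rfloor+1$ and $n(2n-1)$.
\end{corollary}
\begin{proof}
For the lower bound, take $B=C=I$ and $A$ as in Theorem~\ref{th:res}. For the upper bound, replacing $B$ by $(BB^*)^{1/2}$ does not change $GG^*$ on the imaginary axis. So we may take $m=n$ in Theorem~\ref{th:upper}.
\end{proof}

\subsection{Real data}

The orders of growth are the same for real matrices and real systems.

\begin{corollary}
For $n\geqslant2$, there are real $2n\times2n$ matrices $A$ and $A'$, with $A'$ stable, such that $h_A$ on $(0,\pi)$ and $r_{A'}$ on $(0,\infty)$ each have at least $\lfloor n^2/4\rfloor+1$ peaks. For $n,m\geqslant1$, there is a real stable system of order $2n$, with $2m$ inputs, which has at least $(m+1)(n-1)+1$ peaks at positive frequencies.
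\end{corollary}
\begin{proof}
In the examples of Section~\ref{sec:lower}, replace each complex matrix $W=W_1+\ii W_2$, with $W_1,W_2$ real, by $\left(\begin{smallmatrix}W_1&-W_2\\W_2&W_1\end{smallmatrix}\right)$. After fixed unitary changes of bases, this is $W\oplus\overline W$. Each of the three functions $\varphi(t)$ is thereby replaced by $\max(\varphi(t),\varphi(-t))$.

By Lemma~\ref{lem:dips} and Proposition~\ref{prop:roots}(c), for small $\eps$ we have $u_\eps<0$ on the compact set $(-\infty,0]\cup\{\infty\}$. On this set, $g_G^2<c$ and $h_A<1$ in the proofs of Theorems~\ref{th:freq} and~\ref{th:num}. In the proof of Theorem~\ref{th:res}, \eqref{eq:test} with $t=0$ gives $\mu>0$ on $(-\infty,0]$.

The peaks that we constructed lie at points $x>0$. They may be taken to be the global maxima over their intervals, and then they satisfy $g_G^2>c$, $h_A>1$ and $\mu<0$, respectively. So $\varphi(t)>\varphi(-t)$ near each of them, and they remain peaks.
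\end{proof}

\begin{remark}
A method which restarts each time from a strictly higher local maximum, as in \cite{BM,Mitchell}, makes $O(mn)$ restarts for the $H_\infty$ norm and $O(n^2)$ restarts for the numerical radius, provided that the local maxima are strict. Our examples show that a count of the peaks cannot improve these orders. They do not show that a particular method visits all the peaks. The oscillations in the examples have the widely different sizes $\eps^2,\eps^4,\dots,\eps^{2k}$, and we do not address the number of peaks that can be distinguished at a fixed precision.
\end{remark}

\appendix
\section{Counting the zeros of a graded polynomial}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:roots}(a)]
For $\eps\leqslant u\leqslant1$ and $l\geqslant1$, we have $\eps^{l(l+1)}u^{-l}\leqslant\eps^{l^2}$. Hence $u^{-k}f_\eps(t,u)=c_0(t,u)+O(\eps)$ uniformly, which is positive for small $\eps$.

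By compactness, it suffices to count the zeros for $(t,\eps)$ close to $(t_0,0)$, where $t_0\in\mathcal K$ is fixed. Put $\xi_j=\eps^{2j+1}$ for $0\leqslant j\leqslant k$. At $u=\pm\xi_j$, the term of index $l$ in \eqref{eq:graded} carries the power
\[ l(l+1)+(2j+1)(k-l)=(l-j)^2+(2j+1)k-j^2 \]
of $\eps$. This power is smallest for $l=j$ only. Therefore, whenever $p_j(t_0)\neq0$,
\begin{equation}\label{eq:signs}
\operatorname{sgn}f_\eps(t,\pm\xi_j)=(\pm1)^{k-j}\operatorname{sgn}p_j(t_0).
\end{equation}
If $p_{j-1}(t_0)p_j(t_0)<0$, then \eqref{eq:signs} gives a zero in $(\xi_j,\xi_{j-1})$. If $p_{j-1}(t_0)p_j(t_0)>0$, it gives a zero in $(-\xi_{j-1},-\xi_j)$. When none of the $p_j(t_0)$ vanishes, this provides $k$ distinct zeros.

Since the sequence is nested, at most one of the $p_j(t_0)$ vanishes, and then $j\geqslant1$.

Suppose that $j<k$. The consecutive pairs that do not involve $j$ provide $k-2$ zeros. Moreover, $p_{j-1}(t_0)>0>p_{j+1}(t_0)$. By \eqref{eq:signs}, there is one more zero in $(\xi_{j+1},\xi_{j-1})$ and one in $(-\xi_{j-1},-\xi_{j+1})$.

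Suppose that $j=k$. The consecutive pairs that do not involve $k$ provide $k-1$ zeros. By \eqref{eq:signs}, the values $f_\eps(t,\pm\xi_{k-1})$ have opposite signs, so there is one more zero in $(-\xi_{k-1},\xi_{k-1})$.

In every case, the $k$ zeros lie in disjoint subintervals of $(-\eps,\eps)$.
\end{proof}
\end{document}
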